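\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Exact Guarantee of Pricing Full Information\\ When the Buyer Can Learn on Her Own}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data broker sells information to an agent who can continue to learn, at a cost, after her purchase. \citet{li} showed that a posted price for full information earns half of the optimal revenue if valuations are linear, the type distribution is regular, and learning in stages is never cheaper than learning at once. For linear valuations, we determine the exact worst-case fraction for every type distribution, with no assumption on learning costs. For a regular distribution it equals the probability that the type is at least the monopoly revenue. This yields the tight constants $e^{-1/e}\approx0.692$ for monotone hazard rates and $3/4$ for nondecreasing densities. For arbitrary distributions on $[1,H]$ the tight constant is $1/(1+\frac14\ln H)$. We also answer Li's question about nonlinear valuations. The factor $1/2$ survives if the value of information is nondecreasing in the type and grows at most proportionally, and no constant survives if either condition is dropped. Finally, under Li's assumptions, menus with $k$ entries lose a $\Theta(1/k)$ fraction of the revenue in the worst case.
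\end{abstract}

\section{Introduction}\label{sec:intro}

A firm that buys a market report can also run its own survey, and an investor who pays for a forecast can go on to do her own research. The seller of data therefore competes with his customer's ability to learn. Customers with more at stake would learn more by themselves, so the seller gains from offering reports of many different qualities. He would like to know how much he gives up by selling everything he knows at one price.

\citet{li} introduced a model of this problem and proved that one price for full information earns at least half of the optimal revenue. His theorem has three hypotheses. The agent's payoff is linear in her private type, the type distribution is regular, and her learning technology is closed under sequential learning with subadditive costs. The proof goes through a characterization of the optimal mechanism that uses all three. Li also computes examples in which the loss is much smaller than one half, and he asks whether approximate optimality extends to nonlinear valuations.

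In this paper we find the exact guarantee for each type distribution and determine the role of each hypothesis. We bound the optimal revenue without solving for the optimal mechanism. Let $R^*$ be the monopoly revenue of the type distribution, that is, the revenue from optimally pricing an ordinary good whose value is the type. With linear valuations, no mechanism earns more than an agent of type $R^*$ would pay for full information. Posting that amount as the price therefore earns at least the fraction $\Pr[\theta\ge R^*]$ of the optimum, for any distribution and any learning technology. For every regular distribution this fraction is exactly the worst case. It is always above $1/2$, it is at least $e^{-1/e}$ under a monotone hazard rate, and it equals $3/4$ for the uniform distributions in Li's examples.

For a general distribution, the exact guarantee is the value of an explicit zero-sum game on an interval. We derive from it two tight logarithmic bounds, one in the range of the types and one in the probability of sale at the monopoly price. So the hypothesis on learning costs can be removed at no loss, while some hypothesis on the distribution is necessary.

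Linearity can be weakened considerably. For regular distributions, one price still earns half of the optimum if, at every belief, the value of learning the state is nondecreasing in the type and grows at most proportionally to it. Different types may then take different actions and rank experiments differently. If either condition fails, the loss can be arbitrarily close to the whole revenue.

Finally, we show that under Li's hypotheses a menu with $k$ entries earns a $1-3/k$ fraction of the optimum, and that no guarantee above $1-1/(2k+4)$ is possible.

\subsection{Related Work}\label{sec:related}

The closest work is \citet{li}, whose model we use. To our knowledge, his Theorem~2 is the best previous guarantee in this model. It is a special case of Corollary~\ref{cor:classes} and of Theorem~\ref{thm:general} below.

Most work on selling information takes the buyer's own information as fixed \citep{bkp,bbs}. In that setting, \citet{bcvz} bound the loss from selling only full information to a buyer with a private belief, and show that it can be large. \citet{wu} allow $n$ arbitrary payoff types who may combine purchases, and show that the worst-case factor is $n$. \citet{yang} and \citet{ksy} give conditions under which selling only full information is exactly optimal. The buyers in these papers have no costly experiments of their own.

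The option to learn gives the agent a type-dependent participation constraint, as in \citet{jullien}. For a linear screening problem with such a constraint, \citet{dm} find optimal mechanisms by ironing. \citet{au} describe the extreme points of the feasible set and note that posted prices can be suboptimal. We borrow from this literature the view of a convex outside option as a mixture of options to buy at fixed prices. Our problem has the further feature that the agent can use her outside option after she has made a purchase.

Our bound for small menus uses the standard device of discounting all prices proportionally \citep[see, e.g.,][]{bgn}. In smooth nonlinear pricing problems, $k$ entries lose only order $1/k^2$ \citep{wilson}.

\section{Model}\label{sec:model}

The model is that of \citet{li}, with fewer assumptions. A state $\omega\in\Omega$ is drawn from a common prior $D$. Independently, the agent draws a private type $\theta\in\Theta\subseteq(0,\bar\theta]$ from a distribution $F$, which need not have a density. Her payoff from ending with belief $\mu$ is $V(\mu,\theta)$. It is convex in $\mu$ and defined for all $\theta>0$.

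The broker offers a menu of experiments with prices. The agent buys at most one entry and observes its signal. At the resulting belief $\mu$ she may run an experiment $\hat\sigma$ from a set $\hat\Sigma$, at cost $C(\hat\sigma,\mu)\ge0$. We call $(\hat\Sigma,C)$ her \emph{technology}. We require only that it contain the null experiment $\sigma^N$ at zero cost. We write $\sigma^F$ for full information, $\sigma|\mu$ for the distribution of posteriors that $\sigma$ induces from $\mu$, and $\delta_x$ for a point mass. As in \citet{li}, all expectations are assumed to exist, more information is weakly better before costs, and ties are broken in the broker's favor.

It is convenient to measure payoffs as losses relative to free full information. The \emph{value of information} at belief $\mu$ is
\[
r(\mu,\theta)=\E_{\omega\sim\mu}[V(\delta_\omega,\theta)]-V(\mu,\theta)\ge0 .
\]
The loss of an agent who is given $\sigma$ and then learns optimally is
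\begin{equation}\label{eq:w}
w_\sigma(\theta)=\E_{\mu\sim\sigma|D}\Big[\inf_{\hat\sigma\in\hat\Sigma}\big\{C(\hat\sigma,\mu)+\E_{\hat\mu\sim\hat\sigma|\mu}[r(\hat\mu,\theta)]\big\}\Big].
\end{equation}
Posteriors average to the prior, so her utility from buying $\sigma$ at price $p$ is $\E_{\omega\sim D}[V(\delta_\omega,\theta)]-p-w_\sigma(\theta)$. Since $w_{\sigma^F}=0$, the function $w=w_{\sigma^N}$ is her willingness to pay for full information.

A mechanism assigns an experiment $\pi(\theta)$ and a payment $p(\theta)$ to each type. It must satisfy, for all $\theta,\theta'\in\Theta$,
\begin{align}
p(\theta)+w_{\pi(\theta)}(\theta)&\le p(\theta')+w_{\pi(\theta')}(\theta),\tag{IC}\\
p(\theta)+w_{\pi(\theta)}(\theta)&\le w(\theta).\tag{IR}
\end{align}
Let $\OPT$ be the supremum of $\E[p(\theta)]$ over mechanisms. Let $\PP=\sup_{p}p\cdot\Pr[w(\theta)\ge p]$ be the revenue from pricing full information.

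\begin{definition}\label{def:val}
A function $h:(0,\infty)\to[0,\infty)$ is \emph{sublinear} if $h(\theta)$ is nondecreasing and $h(\theta)/\theta$ is nonincreasing. The valuation is \emph{sublinear} if $r(\mu,\cdot)$ is sublinear for every $\mu$. It is \emph{linear} if $V(\mu,\theta)=\theta\, v(\mu)$ for some function $v$.
\end{definition}

Every nonnegative concave function on $(0,\infty)$ is sublinear, and linear valuations are sublinear. Adding nonnegative constants, averaging, and taking infima preserve both sublinearity and concavity. So by \eqref{eq:w}, each $w_\sigma$ inherits either property from $r$. In particular, for linear valuations $w$ is concave and $0\le w(\theta)\le\theta\, r(D,1)$. We set $w(0)=0$.

Let $q(t)=\Pr[\theta\ge t]$ and $R(t)=t\,q(t)$. The \emph{monopoly revenue} is $R^*=\max_tR(t)$. Fix a maximizer $\theta^*$ and put $q^*=q(\theta^*)$.

\begin{definition}
The distribution $F$ is \emph{regular} if $1/q$ is convex on $[0,\infty)$, where $1/0=\infty$.
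\end{definition}

If $F$ has a positive differentiable density $f$ on an interval, this is the condition of \citet{myerson} used by Li, because $(\theta-q/f)'$ and $(1/q)''$ both have the sign of $2f^2+f'q$ \citep[cf.][]{ewerhart}. Our definition also permits an atom at the highest type.

Li imposes the following condition, due to \citet{bz}, throughout his paper. Among our guarantees, only the one in Section~\ref{sec:menus} needs it. All of our worst-case examples satisfy it.

\begin{assumption}\label{asp:seq}
Running an experiment in $\hat\Sigma$ and then a second one in $\hat\Sigma$, chosen as a function of the first signal, is itself an experiment in $\hat\Sigma$. At every belief, its cost is at most the expected total cost of the two stages.
\end{assumption}

\section{Optimal Revenue}\label{sec:opt}

Think of information as divided into small pieces. A unit piece is worth $\theta$ to the agent, and she can find it by herself at some cost $t$. If a finite measure $\nu$ on $(0,\bar\theta]$ describes these costs, her willingness to pay for all the pieces is
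\[
L_\nu(\theta)=\int\min\{\theta,t\}\dd\nu(t).
\]
A broker who sells each piece at its cost $t$ earns $\int R\dd\nu$. A general technology has no such decomposition. Nevertheless, the revenue of every mechanism is bounded by that of a scheme of this form. The proofs for this section are in Appendix~\ref{apx:opt}.

\begin{lemma}\label{lem:upper}
Consider any sublinear valuation, technology and type distribution. Let $W:[0,\infty)\to[0,\infty)$ be concave with $W\ge w$. Then
\[
\OPT\le\sup\Big\{\int R\dd\nu: L_\nu\le W\Big\}\le W(R^*).
\]
In particular, $\OPT\le w(R^*)$ for linear valuations.
\end{lemma}

The proof uses only the participation constraints and the downward incentive constraints of finitely many types. It allows the agent to learn in equilibrium, and it does not need payments to be monotone.

Conversely, every $\nu$ arises from a simple learning problem. A cost is \emph{uniformly posterior separable} if it is the expected increase of a fixed convex function of the belief \citep{cdl}.

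\begin{lemma}\label{lem:realize}
Let $\nu$ be a nonzero finite measure on $(0,\bar\theta]$. There is an environment with two equally likely states, a linear valuation for guessing the state, and a uniformly posterior separable cost satisfying Assumption~\ref{asp:seq}, in which $w=L_\nu$ and $\OPT\ge\int R\dd\nu$ for every type distribution.
\end{lemma}

\section{Pricing for Full Information}\label{sec:pricing}

Suppose the broker posts the price $w(s)$, so that all types above the cutoff $s$ buy. A piece with cost $t$ then earns $q(s)\min\{s,t\}$, where it would have earned $R(t)$ if sold separately. This suggests a game in which the broker picks $s$ and an adversary picks $t$. Its value is
\begin{equation}\label{eq:rho}
\rho(F)=\max_{\lambda}\ \inf_{t:\,R(t)>0}\ \frac{\E_{s\sim\lambda}[q(s)\min\{s,t\}]}{t\,q(t)},
\end{equation}
where $\lambda$ ranges over distributions on $[0,\bar\theta]$. Our main result is that $\rho(F)$ is the exact guarantee. The proofs for this section are in Appendix~\ref{apx:pricing}.

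\begin{theorem}\label{thm:main}
Let $F$ be any type distribution.
\begin{enumerate}
\item For every prior, linear valuation and technology,
\[
\PP\ge\rho(F)\cdot\OPT\ge\Pr[\theta\ge R^*]\cdot\OPT .
\]
The price $w(R^*)$ earns at least the last amount.
\item The infimum of $\PP/\OPT$ over these environments equals $\rho(F)$. This remains true with only two states and under Assumption~\ref{asp:seq}.
\item If $F$ is regular, then $\rho(F)=\Pr[\theta\ge R^*]$.
\end{enumerate}
\end{theorem}

The third statement has a geometric explanation. If $\PP=1$, the concave function $w$ lies below $1/q$. When $1/q$ is convex, the adversary can let $w$ follow the tangent of $1/q$ at $R^*$, and along a line the bound $\OPT\le w(R^*)$ loses nothing.

Since $R^*=(1-q^*)\cdot0+q^*\cdot\theta^*$, each standard shape restriction on $q$ now gives a tight constant. The bound $\Pr[\theta\ge R^*]\ge1/2$ for regular distributions is a familiar consequence of the concavity of the revenue curve. Theorem~\ref{thm:main} shows that it is the source of Li's constant.

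\begin{corollary}\label{cor:classes}
For linear valuations and any technology, pricing full information earns at least the following fraction of $\OPT$:
\begin{enumerate}
\item $1/(2-q^*)>1/2$ if $F$ is regular;
\item $e^{-1/e}$ if $F$ has a monotone hazard rate, that is, $\ln q$ is concave;
\item $3/4$ if $F$ has a nondecreasing density on an interval.
\end{enumerate}
Each bound equals $\rho(F)$ for some $F$ in its class, and the infimum of $\rho(F)$ over regular distributions is $1/2$.
\end{corollary}

Without regularity, $w$ can follow $1/q$ over many scales, and the broker can extract revenue at each of them. The next theorem gives the exact size of this effect.

\begin{theorem}\label{thm:irregular}
\leavevmode
\begin{enumerate}
\item If all types lie in $[1,H]$, then $1/\rho(F)\le1+\frac14\ln H$. Equality holds if $q(\theta)=\theta^{-1/2}$ on $[1,H]$.
\item For every $F$, we have $1/\rho(F)\le1+\ln(1/q^*)$. For each $q^*\in(0,1)$, no smaller bound holds.
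\end{enumerate}
\end{theorem}

\section{General Valuations}\label{sec:general}

\citet[Appendix~A]{li} leaves open whether pricing full information is approximately optimal without linearity, noting that no closed form for the optimal mechanism is available. Lemma~\ref{lem:upper} does not need one. The proofs for this section are in Appendix~\ref{apx:general}.

\begin{theorem}\label{thm:general}
Consider any sublinear valuation and any technology.
\begin{enumerate}
\item If $F$ is regular, then $\PP\ge\frac12\OPT$.
\item For every $F$, we have $\PP\ge\frac12\rho(F)\cdot\OPT$.
\item If $r(\mu,\cdot)$ is concave for every $\mu$, then $\PP\ge\rho(F)\cdot\OPT$ for every $F$.
\end{enumerate}
\end{theorem}

The first and third bounds are tight already for linear valuations. The second determines the guarantee for each $F$ up to a factor of two, and we do not know its best constant. Neither half of the definition of sublinearity can be dropped.

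\begin{proposition}\label{prop:negative}
In each of the following classes, $\PP/\OPT$ can be arbitrarily close to zero, even under Assumption~\ref{asp:seq}.
\begin{enumerate}
\item $F$ is regular and $V(\mu,\theta)=\theta^\beta v(\mu)$, for any fixed $\beta>1$.
\item $F$ is uniform on $(0,1]$, and $r(\mu,\theta)/\theta$ is nonincreasing in $\theta$ for every $\mu$.
\item $F$ is uniform on $(0,1]$, $r(\mu,\theta)$ is nondecreasing in $\theta$ for every $\mu$, and $r(D,\theta)=\theta$.
\end{enumerate}
\end{proposition}

In the third class, the type is the agent's value of information at the prior, so the failure is not a matter of how types are labeled. It is caused by her ability to learn. If she could not learn, the price $1/2$ would earn half of the entire surplus.

\section{Small Menus}\label{sec:menus}

The constant $1/2$ cannot be improved uniformly over regular distributions with one price. We now ask how fast the loss falls as entries are added. Opting out is not counted as an entry. The proof is in Appendix~\ref{apx:menus}.

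\begin{theorem}\label{thm:menus}
Suppose the valuation is linear, $F$ is regular, Assumption~\ref{asp:seq} holds, and the infimum in \eqref{eq:w} is attained for every $\theta>0$. For every $k\ge1$, some menu with at most $k$ entries earns at least $(1-\frac3k)\OPT$. For every $k\ge1$, there is such an instance in which every menu with at most $k$ entries earns less than $(1-\frac1{2k+4})\OPT$.
\end{theorem}

The menu consists of full information and $k-1$ experiments that particular types would run for themselves, each sold at a discount. The rate is slower than the usual $1/k^2$ because the agent can buy a cheap entry and complete it on her own. Any discount meant for low types is then available to all higher types. We do not determine the best constant in front of $1/k$.

\section{Applications}\label{sec:application}

\noindent\textbf{Li's examples.}
\citet{li} computes $\OPT/\PP$ for a Gaussian prediction problem and for a monopolist with entropy costs. In both, the type is uniform on an interval starting at zero. On his parameter grids the ratio is at most $1.13$. Corollary~\ref{cor:classes} bounds it by $4/3$ for all parameters, and Theorem~\ref{thm:main} supplies the price. In the prediction problem, types are uniform on $(0,1]$, the prior variance is $\eta^2$, and each sample with unit noise costs $c$. Here $R^*=1/4$, so the price is
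\[
w(1/4)=\min_{n\in\{0,1,2,\dots\}}\Big\{\frac{\eta^2}{4(1+n\eta^2)}+nc\Big\}.
\]
This number is an upper bound on $\OPT$, and at least three quarters of the types pay it.

\medskip\noindent\textbf{Mistakes with a fixed penalty.}
Suppose action $a$ in state $\omega$ causes the loss $c(a,\omega)+\theta\,d(a,\omega)$, where $c,d\ge0$ and each state has an action with no loss. For instance, $c$ may be a fine and $\theta d$ the lost business. The best action now depends on the type, and the valuation is in general not linear. But $r(\mu,\theta)=\min_a\E_{\omega\sim\mu}[c(a,\omega)+\theta\,d(a,\omega)]$ is concave in $\theta$. By Theorem~\ref{thm:general}, all the constants of Section~\ref{sec:pricing} apply.

\appendix

\section{Optimal Revenue}\label{apx:opt}

A nonempty measurable set $S$ of types is covered by the nested half-lines $[t,\infty)$ with $t\in S$. Hence
\begin{equation}\label{eq:set}
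\Pr[\theta\in S]\le\sup_{t\in S}q(t).
\end{equation}
If $w$ is nondecreasing, every type $\theta\ge s$ accepts the price $w(s)$. Together with \eqref{eq:set} for $S=\{w\ge p\}$, this gives
\begin{equation}\label{eq:pp}
\PP=\sup_{s\ge0}q(s)\,w(s).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Fix a mechanism $(\pi,p)$ and $\varepsilon>0$. We first replace $p$ by a nondecreasing step function. By (IR), $p\le w(\bar\theta)\le N\varepsilon$ for some integer $N\ge1$. For $m=1,\dots,N$ let $S_m=\{\theta\in\Theta:p(\theta)\ge m\varepsilon\}$. For each nonempty $S_m$, use \eqref{eq:set} to choose $x_m\in S_m$ with $q(x_m)\ge\Pr[\theta\in S_m]-1/N$. Define
\[
P(\theta)=\max\big(\{0\}\cup\{p(x_m):x_m\le\theta\}\big).
\]
Then $P(\theta)\ge\varepsilon\sum_m\ind{\theta\ge x_m}$, while $p(\theta)\le\varepsilon+\varepsilon\sum_m\ind{\theta\in S_m}$. Therefore $\E[p]\le\E[P]+2\varepsilon$.

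Let $t_1<\dots<t_n$ be the jump points of $P$. Put $p_0=0$ and $p_j=P(t_j)$. Each $t_j$ is a type, and $p_j=p(t_j)$. Let $\nu$ place mass $\nu_j=(p_j-p_{j-1})/t_j$ at $t_j$. Then
\[
\int R\dd\nu=\sum_j(p_j-p_{j-1})\,q(t_j)=\E[P].
\]

We claim that $L_\nu\le W$. This is clear if $n=0$. Otherwise let $y_j=w_{\pi(t_j)}(t_j)/t_j\ge0$. For $j\ge2$, (IC) and the sublinearity of $w_{\pi(t_{j-1})}$ give
\[
p_j+t_jy_j\le p_{j-1}+w_{\pi(t_{j-1})}(t_j)\le p_{j-1}+t_jy_{j-1},
\]
so $\nu_j\le y_{j-1}-y_j$. Summing over $j>i$ and using (IR),
\[
L_\nu(t_i)=p_i+t_i\sum_{j>i}\nu_j\le p_i+t_iy_i\le w(t_i)\le W(t_i).
\]
The function $L_\nu$ vanishes at $0$, is affine between consecutive points of $0,t_1,\dots,t_n$, and is constant after $t_n$. The function $W$ is concave and nonnegative on $[0,\infty)$, and hence nondecreasing. The claim follows, and letting $\varepsilon\to0$ proves the first inequality.

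For the second, note that $R(t)\le\min\{t,R^*\}$. Hence $\int R\dd\nu\le L_\nu(R^*)\le W(R^*)$. For linear valuations we may take $W=w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Let $M$ be the total mass of $\nu$ and let $z_\theta=\nu((0,\theta])$. For $y\in(0,M]$ let $\tau(y)=\inf\{t:z_t\ge y\}$. The function $\tau$ is positive and nondecreasing, and it carries Lebesgue measure to $\nu$. Also, $\tau(y)\le\theta$ if and only if $y\le z_\theta$. Put $A(z)=\int_0^z\tau(y)\dd y$.

Identify a belief with the probability $\mu$ of the first state, and call $z(\mu)=M|2\mu-1|$ its \emph{precision}. The agent gains $\theta M$ for a correct guess and loses $\theta M$ for a wrong one. Thus $V(\mu,\theta)=\theta z(\mu)$ and $r(\mu,\theta)=\theta(M-z(\mu))$. She can run every experiment, at cost
\[
C(\hat\sigma,\mu)=\E_{\hat\mu\sim\hat\sigma|\mu}[A(z(\hat\mu))]-A(z(\mu)).
\]
Since $A$ is convex and nondecreasing, $A(z(\mu))$ is convex in $\mu$. So the cost is nonnegative and uniformly posterior separable, and Assumption~\ref{asp:seq} holds with equality.\footnote{To make every experiment that moves the belief strictly costly, replace $\tau(y)$ by the strictly increasing function $(1-\varepsilon+\varepsilon y/M)\tau(y)$. This does not raise $L_\nu$, and it keeps at least a $1-\varepsilon$ fraction of $\int R\dd\nu$.}

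We claim that the least loss from a belief of precision $z$ is $\int_z^M\min\{\theta,\tau(y)\}\dd y$. Let $\Psi(z)=\int_0^z(\tau(y)-\theta)_+\dd y$. This function is convex, nondecreasing, and zero on $[0,z_\theta]$. For every $\hat z\in[0,M]$,
\[
A(\hat z)+\theta(M-\hat z)\ge L_\nu(\theta)+\Psi(\hat z),
\]
with equality if $\hat z\ge z_\theta$. Apply this to the final precision, and apply Jensen's inequality to the convex function $\Psi(z(\cdot))$. Every experiment then has loss at least
\[
L_\nu(\theta)+\Psi(z)-A(z)=\int_z^M\min\{\theta,\tau(y)\}\dd y .
\]
If $z\ge z_\theta$, the null experiment attains this bound. If $z<z_\theta$, it is attained by splitting the belief into the two beliefs of precision $z_\theta$. This proves the claim, and so
\begin{equation}\label{eq:binary}
w_\sigma(\theta)=\E_{\mu\sim\sigma|D}\Big[\int_{z(\mu)}^M\min\{\theta,\tau(y)\}\dd y\Big]\qquad\text{for every }\sigma .
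\end{equation}
The prior has precision zero, so $w=L_\nu$.

Now sell type $\theta$ the experiment whose posteriors have precision $z_\theta$, at price $A(z_\theta)$. By \eqref{eq:binary}, her payment plus loss is at least $L_\nu(\theta)$ under any report, with equality under the truthful one. So (IC) and (IR) hold. The revenue is $\E[\int_{(0,\theta]}t\dd\nu(t)]=\int R\dd\nu$.
\end{proof}

\section{Pricing for Full Information}\label{apx:pricing}

We first write $\rho(F)$ from the adversary's side.

\begin{lemma}\label{lem:dual}
The maximum in \eqref{eq:rho} is attained. Every finite measure $\nu$ on $(0,\bar\theta]$ satisfies
\begin{equation}\label{eq:weak}
\rho(F)\int R\dd\nu\le\sup_sq(s)L_\nu(s).
\end{equation}
Moreover, $1/\rho(F)$ is the supremum of $\int R\dd\nu$ over the finitely supported measures $\nu$ on $\{R>0\}$ with $qL_\nu\le1$.
\end{lemma}

\begin{proof}
We use the minimax theorem of \citet{sion} in the following form. Let $X$ and $Y$ be convex subsets of topological vector spaces, with $X$ compact. If $\Phi$ is concave and upper semicontinuous on $X$, and convex and lower semicontinuous on $Y$, then $\max_X\inf_Y\Phi=\inf_Y\max_X\Phi$.

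Let $X$ be the distributions on $[0,\bar\theta]$, with the weak topology. Let $Y$ be the finitely supported measures on $\{R>0\}$ with $\int R\dd\nu=1$, with the total variation norm. The function $\Phi(\lambda,\nu)=\int qL_\nu\dd\lambda$ is bilinear and continuous in $\nu$. It is upper semicontinuous in $\lambda$ because $qL_\nu$ is bounded and upper semicontinuous.

The set $Y$ is the convex hull of the measures $\delta_t/R(t)$, so $\max_X\inf_Y\Phi$ is \eqref{eq:rho}. On the other side, $\max_X\Phi=\sup_sq(s)L_\nu(s)$. Rescaling $\nu$ gives the last statement. For \eqref{eq:weak}, take an optimal $\lambda$ and integrate $\rho(F)R(t)\le\E_{s\sim\lambda}[q(s)\min\{s,t\}]$ against $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Statement 1.} If $L_\nu\le w$, then \eqref{eq:weak} and \eqref{eq:pp} give $\rho(F)\int R\dd\nu\le\PP$. Lemma~\ref{lem:upper} with $W=w$ therefore gives $\rho(F)\OPT\le\PP$. Taking $\lambda=\delta_{R^*}$ in \eqref{eq:rho} shows $\rho(F)\ge q(R^*)$, since $\min\{R^*,t\}\ge R(t)$. The price $w(R^*)$ earns at least $q(R^*)w(R^*)\ge q(R^*)\OPT$.

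\emph{Statement 2.} If $\nu\ne0$ and $qL_\nu\le1$, the environment of Lemma~\ref{lem:realize} has $\PP\le1$ and $\OPT\ge\int R\dd\nu$. By Lemma~\ref{lem:dual}, the last quantity can be made arbitrarily close to $1/\rho(F)$.

\emph{Statement 3.} We must show $\rho(F)\le q(R^*)$. If $q^*=1$, then $q(R^*)=1$, and \eqref{eq:weak} with $\nu=\delta_{\theta^*}$ gives $\rho(F)\le1$.

Suppose $q^*<1$, so that $0<R^*<\theta^*$. The convex function $g=1/q$ is finite on $[0,\theta^*]$, so it has a supporting line $a+b\theta$ at $R^*$. Since $g$ is nondecreasing, $b\ge0$. Also
\[
a+bR^*=g(R^*)\ge1=q^*g(\theta^*)\ge q^*(a+b\theta^*)=q^*a+bR^*,
\]
so $a\ge0$. For $0<\varepsilon<\theta^*$ let $\nu=(a/\varepsilon)\delta_\varepsilon+b\,\delta_{\theta^*}$. Then $L_\nu(\theta)\le a+b\theta\le g(\theta)$, so $qL_\nu\le1$. As $\varepsilon\to0$,
\[
\int R\dd\nu=a\,q(\varepsilon)+bR^*\longrightarrow a+bR^*=1/q(R^*).
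\]
Now \eqref{eq:weak} gives $\rho(F)\le q(R^*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
In the three cases, respectively, $1/q$ is convex, $\ln q$ is concave, and $q$ is concave up to the highest type. Each property implies regularity, so $\rho(F)=q(R^*)$. Interpolating between $q(0)=1$ and $q(\theta^*)=q^*$ at the point $R^*=q^*\theta^*$ gives, respectively,
\[
\frac1{q(R^*)}\le2-q^*,\qquad q(R^*)\ge(q^*)^{q^*}\ge e^{-1/e},\qquad q(R^*)\ge1-q^*+(q^*)^2\ge\frac34 .
\]
The first bound is attained by $q(\theta)=1/(1+\theta)$ on $[0,H]$ with highest type $H$. There $q^*=1/(1+H)$, which tends to zero as $H$ grows. The second is attained by $q(\theta)=e^{-\theta}$ on $[0,H]$ with highest type $H\ge1$. The third is attained by the uniform distribution on $(0,H]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
For the upper bounds we use Lemma~\ref{lem:dual}. Let $\nu\neq0$ be finitely supported on $\{R>0\}$, write $L=L_\nu$, and suppose $qL\le1$. Let $a(t)=\int_{(0,t]}x\dd\nu(x)$. Then $L(t)=a(t)+tL'(t)$ away from the atoms of $\nu$.

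\emph{Statement 1.} Here $q=1$ on $[0,1]$, $L(1)\le1$, and $a(H)=L(H)$. Integrating by parts,
\[
\int R\dd\nu=a(1)+\int_{(1,H]}q\dd a\le\frac{a(1)}{L(1)}+\int_{(1,H]}\frac{\mathrm da}{L}=1+\int_1^H\frac{a(t)\cdot tL'(t)}{L(t)^2}\,\frac{\mathrm dt}t .
\]
The two factors in the numerator sum to $L(t)$, so their product is at most $L(t)^2/4$. This gives the bound $1+\frac14\ln H$.

For tightness, let $\gamma\in(0,1)$, and let $F_\gamma$ be the distribution on $[1,H]$ with $q(\theta)=\theta^{-\gamma}$. Let $\nu$ have mass $1-\gamma$ at $1$, density $\gamma(1-\gamma)t^{\gamma-2}$ on $(1,H)$, and mass $\gamma H^{\gamma-1}$ at $H$. Then $L_\nu(\theta)=\min\{\theta,\theta^\gamma,H^\gamma\}$, so $qL_\nu\le1$. By \eqref{eq:weak},
\begin{equation}\label{eq:pareto}
1/\rho(F_\gamma)\ge\int R\dd\nu=1+\gamma(1-\gamma)\ln H .
\end{equation}
Take $\gamma=1/2$.

\emph{Statement 2.} Moving all mass of $\nu$ above $\theta^*$ to $\theta^*$ does not raise $L$ and does not lower $\int R\dd\nu$. After this change,
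\[
a(\theta)\le L(\min\{\theta,\theta^*\})\le1/\max\{q(\theta),q^*\}.
\]
By \eqref{eq:set}, $\Pr[q(\theta)\le y]\le y$ for all $y\in[0,1]$. Hence
\[
\int R\dd\nu=\E[a(\theta)]\le\int_0^1\frac{\mathrm dy}{\max\{y,q^*\}}=1+\ln(1/q^*).
\]

For tightness, fix $q^*\in(0,1)$ and $n\ge1$. Put $b=(q^*)^{-1/n}$ and take $K>b$. Let the types be $K^0,\dots,K^n$, with $q(K^j)=b^{-j}$. The monopoly price is $K^n$, and it sells with probability $q^*$. Let $\nu$ have mass $1$ at $K^0$ and mass $(b^j-b^{j-1})/K^j$ at $K^j$ for $j\ge1$. Then $L_\nu(K^i)\le b^i+b^n/K$, so $qL_\nu\le1+b^n/K$ everywhere. Also $\int R\dd\nu=1+n(1-(q^*)^{1/n})$. Apply \eqref{eq:weak}, let $K\to\infty$, and then let $n\to\infty$.
\end{proof}

\section{General Valuations}\label{apx:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Each statement follows from Lemma~\ref{lem:upper} with a suitable $W$.

\emph{Statement 1.} Let $W(s)=\PP\cdot(1+s/R^*)$. For $s\le\theta^*$, convexity gives $1/q(s)\le1+s/(\theta^*q^*)$, so $w(s)\le\PP/q(s)\le W(s)$ by \eqref{eq:pp}. For $s>\theta^*$, sublinearity gives $w(s)\le s\,w(\theta^*)/\theta^*\le s\,\PP/R^*\le W(s)$. Hence $\OPT\le W(R^*)=2\,\PP$.

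\emph{Statement 2.} Let $W(\theta)=\inf_{s>0}w(s)(1+\theta/s)$, which is concave. Sublinearity gives $w(\theta)\le w(s)\max\{1,\theta/s\}$, so $W\ge w$. Taking $s=\theta$ gives $W\le2w$ on $(0,\infty)$. Thus $L_\nu\le W$ implies $\rho(F)\int R\dd\nu\le2\,\PP$, by \eqref{eq:weak} and \eqref{eq:pp}.

\emph{Statement 3.} Now $w$ is concave, and the same argument applies with $W=w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
A valuation $h(\theta)v(\mu)$ is linear in the relabeled type $h(\theta)$. For the first class, take $q(\theta)=1/\theta$ on $[1,H^{1/\beta}]$, which is regular. Then $\theta^\beta$ has distribution $F_{1/\beta}$. For the second class, take the nonincreasing function $h(\theta)=\min\{\theta^{-2},H\}$. Then $h(\theta)$ has distribution $F_{1/2}$. In both cases the claim follows from \eqref{eq:pareto} and Statement~2 of Theorem~\ref{thm:main}, as $H\to\infty$.

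For the third class, let the state consist of independent fair bits $\omega_0,\dots,\omega_n$. Put $\varepsilon=4^{-n}$ and $\theta_j=1-2^{-j}$. For $j=1,\dots,n$, let $y_j(\theta)$ equal $0$ up to $\theta_{j-1}$, equal $\varepsilon2^j$ from $\theta_j$ on, and be affine in between. These functions increase on disjoint intervals, with slopes $\varepsilon4^j\le1$. So $y_0(\theta)=\theta-\sum_{j\ge1}y_j(\theta)$ is nonnegative and nondecreasing. Define
\[
V(\mu,\theta)=\sum_{j=0}^ny_j(\theta)\,\big|2\mu(\omega_j=1)-1\big| .
\]
Then $r(\mu,\cdot)$ is nondecreasing and $r(D,\theta)=\theta$. The agent's only informative experiment reveals $\omega_0$ and costs $\varepsilon$. Repeating it reveals nothing more, so Assumption~\ref{asp:seq} holds.

We have $w=\min\{\varepsilon,y_0\}+\sum_{j\ge1}y_j$. On $[\theta_{j-1},\theta_j]$, this gives $w\le\varepsilon2^{j+1}$, while $q\le2^{1-j}$. The bounds for $j=n$ also hold on $[\theta_n,1]$. So $\PP\le4\varepsilon$ by \eqref{eq:pp}.

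Now offer every subset of the bits $1,\dots,n$, charging $\varepsilon2^j$ for bit $j$. Bit $j$ lowers the loss by $y_j(\theta)$ whatever else is bought, so all types $\theta\ge\theta_j$ buy it. Hence $\OPT\ge n\varepsilon$, and $\PP/\OPT\le4/n$.
\end{proof}

\section{Small Menus}\label{apx:menus}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:menus}]
For $k\le6$ one price suffices, by Corollary~\ref{cor:classes}. Let $k\ge7$. Rescale $\theta$ and $v$ so that $R^*=1$, which implies $\theta^*\ge1$.

\medskip\noindent\emph{Step 1: the benchmark.}
The function $g=1/q$ is convex and nondecreasing, and $g(\theta)\ge\theta$ with equality at $\theta^*$. So $0\le g'\le1$ almost everywhere on $[0,\theta^*]$, and $F$ has a density $f=g'q^2\le q$ on $(0,\theta^*)$. On this interval, $g-\theta g'$ is nonnegative and nonincreasing, and hence so is $R'=(g-\theta g')/g^2$.

Thus both $R(\min\{\theta,\theta^*\})$ and $\ell(\theta)=w(\min\{\theta,\theta^*\})$ are concave, nondecreasing, Lipschitz, and zero at zero. They equal $L_m$ and $L_\nu$, where $m$ and $\nu$ are the finite measures on $(0,\theta^*]$ given by minus their second derivatives. If $L_{\nu'}\le w$, then Fubini's theorem gives
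\[
\int R\dd\nu'\le\int L_m\dd\nu'=\int L_{\nu'}\dd m\le\int L_\nu\dd m=\int R\dd\nu .
\]
By Lemma~\ref{lem:upper}, $\OPT\le\int R\dd\nu$. (This is the revenue of Li's optimal mechanism.)

\medskip\noindent\emph{Step 2: the grid.}
Let $n=\lceil k/3\rceil$ and $\varepsilon=1/(2n)$. For $0\le i\le n$ put $t_i=\varepsilon^2i^2$ and $s_i=\varepsilon^2i(i-1)$, so that $t_n=1/4$. For $i\ge1$ and $y\in[i-1,i]$ we have $|y^2-i(i-1)|\le y$. Therefore
\begin{equation}\label{eq:near}
|x-s_i|\le\varepsilon\sqrt x\le\varepsilon/2\qquad\text{for }x\in[t_{i-1},t_i],\ 1\le i\le n .
\end{equation}
Since $1\le g(1/4)\le5/4$, we have $1/5\le R(t_n)\le1/4$. Choose $t_n<t_{n+1}<\dots<t_k=\theta^*$ so that $R(t_n),\dots,R(t_k)$ is a geometric sequence. As $k-n\ge(2k-2)/3\ge4k/7$,
\begin{equation}\label{eq:geom}
\frac{R(t_{i-1})}{R(t_i)}\ge5^{-1/(k-n)}\ge1-\frac{7\ln5}{4k}\ge1-\frac3k\qquad\text{for }i>n .
\end{equation}

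\medskip\noindent\emph{Step 3: the menu.}
For $1\le i<k$, let $\sigma_i\in\hat\Sigma$ be optimal for type $t_i$ at the prior. Let $a_i$ be its cost and let $b_i=\E_{\mu\sim\sigma_i|D}[r(\mu,1)]$. The line $a_i+b_i\theta$ lies above $\ell$ and touches it at $t_i$. So $b_i$ lies between $\nu((t_i,\theta^*])$ and $\nu([t_i,\theta^*])$. Let $\sigma_k=\sigma^F$, with $a_k=w(\theta^*)$ and $b_k=0$. Index $0$ stands for opting out, with $\sigma_0=\sigma^N$ and $a_0=0$.

By dividing any atoms at the grid points, write $\nu=\nu_1+\dots+\nu_k$, where $\nu_j$ is carried by $[t_{j-1},t_j]$ and
\[
b_i=\sum_{j>i}|\nu_j|,\qquad a_i=\ell(t_i)-t_ib_i=\sum_{j\le i}\int x\dd\nu_j(x)\qquad(1\le i\le k).
\]
Here $|\nu_j|$ denotes total mass. Sell $\sigma_i$ at the price
\[
p_i=(1-\varepsilon)a_i\quad(i\le n),\qquad p_i=p_{i-1}+t_{i-1}|\nu_i|\quad(i>n).
\]
Both the prices $p_i$ and the discounts $d_i=a_i-p_i$ are nondecreasing in $i$.

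The agent picks an index that maximizes $G_i(\theta)=\ell(\theta)-p_i-w_{\sigma_i}(\theta)$, and we take the largest such index. For every $i$ we have $a_i+w_{\sigma_i}\ge\ell$. For $i\in\{0,k\}$ this is immediate. For the other indices it follows from Assumption~\ref{asp:seq}, because she could run $\sigma_i$ herself and then continue optimally. For $i\ge1$ she can also stop after the purchase, so $w_{\sigma_i}(\theta)\le b_i\theta$. Hence
\begin{equation}\label{eq:gain}
G_i(\theta)\le d_i\quad(i\ge0),\qquad G_i(\theta)\ge d_i-\Delta_i(\theta)\quad(i\ge1),
\end{equation}
where
\[
\Delta_i(\theta)=a_i+b_i\theta-\ell(\theta)=\sum_{j\le i}\int(x-\theta)_+\dd\nu_j(x)+\sum_{j>i}\int(\theta-x)_+\dd\nu_j(x).
\]

\medskip\noindent\emph{Step 4: payments.}
If $\theta\ge t_n$, let $i\le k$ be the largest index with $t_{i-1}\le\theta$. Then $i>n$ and
\[
\Delta_i(\theta)=\int(x-\theta)_+\dd\nu_i\le\int(x-t_{i-1})\dd\nu_i=d_i-d_{i-1}.
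\]
By \eqref{eq:gain}, $G_i(\theta)\ge G_j(\theta)$ for all $j<i$. So she pays at least $p_i$.

If $\theta<t_n$, let $i\le n$ be the largest index with $s_i\le\theta$. Then $i\ge1$, since $s_1=0$. If she picks some $j<i$, then \eqref{eq:gain} gives $\varepsilon a_j\ge\varepsilon a_i-\Delta_i(\theta)$. So whatever she picks, she pays at least $(1-\varepsilon)(a_i-\Delta_i(\theta)/\varepsilon)$.

For $j\le n$, let $e_j(x,\theta)$ equal $(x-\theta)_+$ if $\theta\ge s_j$ and $(\theta-x)_+$ otherwise. The two cases together show that every type pays at least
\begin{equation}\label{eq:pay}
(1-\varepsilon)\sum_{j\le n}\int\Big(x\,\ind{\theta\ge s_j}-\frac{e_j(x,\theta)}\varepsilon\Big)\dd\nu_j(x)+\sum_{j>n}t_{j-1}\ind{\theta\ge t_{j-1}}\,|\nu_j| .
\end{equation}

\medskip\noindent\emph{Step 5: revenue.}
Take expectations in \eqref{eq:pay}. A term with $j>n$ contributes $R(t_{j-1})|\nu_j|$. By \eqref{eq:geom}, this is at least $(1-3/k)\int R\dd\nu_j$.

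Now fix $j\le n$ and $x\in[t_{j-1},t_j]$. Recall that $g\ge1$ and that $g$ is $1$-Lipschitz on $[0,\theta^*]$. By \eqref{eq:near}, the values of $q$ between $x$ and $s_j$ are within a factor $1+\varepsilon/2$ of $q(x)$. In particular $x\,q(s_j)\ge(1-\varepsilon/2)R(x)$. Next, $e_j(x,\theta)\le|x-\theta|$, and $e_j(x,\theta)=0$ unless $\theta$ lies between $x$ and $s_j$. Using $f\le q$ and \eqref{eq:near},
\[
\E[e_j(x,\theta)]\le\Big(1+\frac\varepsilon2\Big)q(x)\frac{(x-s_j)^2}2\le\Big(1+\frac\varepsilon2\Big)\frac{\varepsilon^2}2R(x).
\]
So the point $x$ contributes at least
\[
(1-\varepsilon)\Big(1-\varepsilon-\frac{\varepsilon^2}4\Big)R(x)\ge(1-2\varepsilon)R(x)\ge\Big(1-\frac3k\Big)R(x).
\]
The menu therefore earns at least $(1-3/k)\int R\dd\nu\ge(1-3/k)\OPT$.
\end{proof}

\begin{proof}[Proof of the impossibility in Theorem~\ref{thm:menus}]
Let $H>1$, $\Theta=(0,H]$, and $q(\theta)=1/(1+\theta)$ on $[0,H]$. This distribution is regular. We use the coordinate $u=R(\theta)=\theta/(1+\theta)$. On $(0,H)$ we have $f=q-\theta f=\mathrm du/\mathrm d\theta$. Put $u_0=R(1/H)$, $u_1=R(H)$, and $J=u_1-u_0$. Let $\nu$ have density $R'/R$ on $[1/H,H]$. In the environment of Lemma~\ref{lem:realize}, optimal learning is attained and $\OPT\ge\int R\dd\nu=J$.

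Fix a menu $(\sigma_i,p_i)_{1\le i\le k}$, and let index $0$ stand for opting out. Write $w_i=w_{\sigma_i}$. By \eqref{eq:binary}, there are random thresholds $T_i\in[1/H,H]$, with $T_0=1/H$, such that
\[
w_i(\theta)=\E\Big[\int_{T_i}^H\min\{\theta,t\}\dd\nu(t)\Big].
\]
Let $i(\theta)$ be the choice of type $\theta$, and let $\ell=\min_i(p_i+w_i)$. The function $\ell$ is Lipschitz, $\ell(0)\le0$, and $\ell'(\theta)=w_{i(\theta)}'(\theta)$ almost everywhere. Type $\theta$ pays $\ell(\theta)-w_{i(\theta)}(\theta)$, and $\E[\ell]=\ell(0)+\int_0^Hq\,\ell'\dd\theta$. Dropping the nonpositive terms $\ell(0)$ and $-q(H)w_{i(H)}(H)$, we see that the revenue is at most
\[
\int_0^H\big(q(\theta)\,w_{i(\theta)}'(\theta)-f(\theta)\,w_{i(\theta)}(\theta)\big)\dd\theta .
\]

With the choices $i(\theta)$ held fixed, this expression is a sum over $i$ of expectations over $T_i$. So we can replace each $T_i$ by a constant without lowering it. Put $\alpha_i=R(T_i)$. In the coordinate $y=R(t)$ we have $\mathrm d\nu=\mathrm dy/y$ and $t\dd\nu=\mathrm dy/(1-y)$. Writing $i(u)$ for the choice of the type with coordinate $u$, the bound becomes
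\[
\int_0^{u_1}\int_{\alpha_{i(u)}}^{u_1}\Big(\frac{\ind{y>u}}y-\frac{\ind{y<u}}{1-y}\Big)\dd y\dd u .
\]
Among lower limits in $[u_0,u_1]$, the inner integral is largest at $\max\{u,u_0\}$. With that limit, the double integral equals $J$. For $u\ge u_0$, a lower limit $\alpha$ falls short of this maximum by $\ln\frac\alpha u$ if $\alpha\ge u$, and by $\ln\frac{1-\alpha}{1-u}$ if $\alpha\le u$.

The points $\alpha_1,\dots,\alpha_k$ cut $[u_0,u_1]$ into $k+1$ intervals, some possibly of length zero. On one such interval $[\alpha,\alpha+h]$, the total shortfall is at least
\[
\int_\alpha^{\alpha+h}\min\Big\{\ln\frac{\alpha+h}u,\ \ln\frac{1-\alpha}{1-u}\Big\}\dd u=\int_1^{1+h}\Big(\frac{1+h}x-1\Big)\frac{\mathrm dx}x=h-\ln(1+h).
\]
The first equality holds because, for $x\in[1,1+h]$, the minimum exceeds $\ln x$ on a set of length $(1+h)/x-1$. The lengths $h$ sum to $J$. By concavity of the logarithm, the revenue is at most $(k+1)\ln(1+\frac J{k+1})$.

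As $H\to\infty$ we have $J\to1$. The resulting bound on the ratio of revenue to $\OPT$ tends to
\[
(k+1)\ln\Big(1+\frac1{k+1}\Big)<\frac12\Big(1+\frac{k+1}{k+2}\Big)=1-\frac1{2k+4},
\]
where the inequality is the trapezoid bound for the strictly convex function $1/x$. A sufficiently large $H$ gives the required instance.
\end{proof}

\end{document}
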